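# The sharp criterion for nonlinear stability and ergodicity of ensemble Kalman filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble Kalman filter (EnKF) and the ensemble square root filters (ESRF) can diverge although their forecast model dissipates energy. Tong, Majda and Kelly proved that they are bounded in mean square and geometrically ergodic when the observations are complete and $\rho\kappa<1$. Here $\rho^2$ is the contraction factor of the kinetic energy and $\kappa$ is the condition number of the observation matrix. We show that the exact criterion, for every observation matrix and ensemble size, is $\rho(\kappa+\kappa^{-1})<2$. When it holds, all models with this dissipation have stable filters. When it fails, even with equality, some model does not. With incomplete observations, every ensemble size admits a stable linear Gaussian model whose filter diverges exponentially almost surely. We then prove stability and ergodicity for an arbitrary observation matrix, without inflation, when the model is linear at infinity and the ensemble is large enough. Finally, a truncated Navier–Stokes system shows that the rank hypothesis cannot be deleted from the original mean square bound.

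## 1. Introduction

Ensemble Kalman methods estimate the state $U_n$ of a nonlinear system from noisy observations $Z_n=HU_n+\xi_n$. They run $K$ copies of the model and correct them with a gain computed from their sample covariance. The correction can add energy, and the ensemble may escape to infinity while the signal stays bounded. This is known as catastrophic filter divergence [11, 12].

The basic stability theory is due to Tong, Majda and Kelly [1]. They showed that dissipation of the observable energy $|Hu|^2$ passes from the model to the filter. If $H$ is invertible, this bounds the whole ensemble, and with nondegenerate noise it gives geometric ergodicity. Physical models come instead with a kinetic energy principle,

$$
\mathbb E_{n-1}|U_n|^2\le \rho^2|U_{n-1}|^2+D,\qquad 0<\rho<1. \tag{1.1}
$$

By [1, Theorem 4.1], this suffices if $\rho\kappa<1$. In the other direction, Kelly, Majda and Tong [2] constructed a particular nonlinear dissipative problem whose EnKF grows exponentially with high probability.

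Other time uniform results for nonlinear models in discrete time modify the algorithm, by constant inflation [4], adaptive inflation [3], or inflation combined with projection onto an absorbing ball [5]. For unmodified filters, recent work concerns linear models. It treats continuous time [7], the sample covariance and gain [8], dynamics without system noise [9], and the mean field limit [10]. As far as we know, two questions have remained open:

1. Exactly how much dissipation guarantees a bounded, ergodic filter?
2. When are the unobserved components of an unmodified filter stable?

Theorem 3.1 answers the first question. Put

$$
\Lambda_H=\tfrac12(\kappa+\kappa^{-1})\ \text{ if $H$ is invertible},\qquad \Lambda_H=\infty\ \text{ otherwise}.
$$

Then (1.1) guarantees boundedness, and likewise geometric ergodicity, **if and only if**

$$
\rho\,\Lambda_H<1. \tag{1.2}
$$

With $\rho^2=1-\beta$, this reads $\kappa<(1+\sqrt\beta)/\sqrt{1-\beta}$. For weak dissipation, the admissible range of $\kappa-1$ therefore grows from about $\beta/2$ in [1] to about $\sqrt\beta$.

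Divergence does not require nonlinearity. If $\rho\Lambda_H>1$, and either the observations are incomplete or $K$ is at most the state dimension, Theorem 4.3 gives almost sure exponential divergence for a linear Gaussian contraction.

The second question thus needs information beyond (1.1), and we give two positive answers. Theorem 5.2 allows any $H$ and any bounded nonlinearity that vanishes at infinity. The required ensemble size does not depend on the nonlinearity. Theorem 5.4 allows every $K\ge2$ and covers a partially observed stochastic Lorenz 63 system. Theorem 5.6 shows that kinetic and observable energy dissipation together do not bound the unobserved components in mean square.

Our ergodicity results hold for every measurable choice of square root. For the ensemble adjustment filter (EAKF), [1] treated one specially constructed choice and left the general case open.

Section 2 fixes the setting. Sections 3 and 4 prove that (1.2) is sufficient and necessary. Section 5 treats incomplete observations, Section 6 treats ergodicity, and Section 7 discusses what remains open.

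## 2. Model setup and basic concepts

### 2.1. Model setup

We use the setting of [1]. A *filtering problem* consists of a Markov chain in $\mathbb R^d$ and observations in $\mathbb R^q$,

$$
U_n=\Psi(U_{n-1})+\zeta_n,\qquad Z_n=HU_n+\xi_n,\qquad 1\le\operatorname{rank}H=q\le d.
$$

Given $U_{n-1}=u$, the noise $\zeta_n$ has mean zero and covariance $R(u)$. Its law may depend on $u$. The $\xi_n$ are i.i.d., independent of the signal, with mean zero and covariance $I_q$.

Initial states are deterministic. The letter $c$ denotes a positive constant, independent of time and state, which may change from line to line.

### 2.2. The filters

Let $K\ge2$ and $N=K-1$. Fix a $K\times N$ matrix $O$ whose columns form an orthonormal basis of $(1,\dots,1)^\perp$. An ensemble is determined by its mean and spread,

$$
m=\frac1K\sum_kV^{(k)},\qquad S=N^{-1/2}[V^{(1)},\dots,V^{(K)}]\,O.
$$

Its covariance is $C=SS^T$, and $\sum_k|V^{(k)}|^2=K|m|^2+N\operatorname{tr}C$.

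Call a matrix with $N$ columns *standard* if its entries are i.i.d. $\mathcal N(0,1/N)$. The spread of $K$ independent $\mathcal N(0,I)$ vectors is standard and is independent of their mean.

In the forecast step, each member makes an independent transition of the signal chain. We mark forecast quantities with hats and set

$$
G=\widehat CH^T(I+H\widehat CH^T)^{-1},\qquad C^a=(I-GH)\widehat C.
$$

- **EnKF** sets $V^{(k)}=(I-GH)\widehat V^{(k)}+G(Z+\xi^{(k)})$, where the $\xi^{(k)}$ are independent copies of the observation noise.
- An **ESRF** sets $m=(I-GH)\widehat m+GZ$ and takes for $S$ a Borel function of $\widehat S$ with $SS^T=C^a$. This includes the transform and adjustment filters.

"The filter" means any one of these. In all cases

$$
m=(I-GH)\widehat m+G\widetilde Z,\qquad \mathbb E(C\mid\text{forecast})=C^a, \tag{2.1}
$$

where $\widetilde Z=Z$ for ESRF and $\widetilde Z=Z+K^{-1}\sum_k\xi^{(k)}$ for EnKF.

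We use the standard Kalman identities $I-GH=(I+\widehat CH^TH)^{-1}$ and

$$
C^a=(I-GH)\widehat C(I-GH)^T+GG^T\preceq(I-G'H)\widehat C(I-G'H)^T+G'G'^T \tag{2.2}
$$

for every matrix $G'$. In particular, $GG^T\preceq C^a\preceq\widehat C$.

### 2.3. Lyapunov functions

The process $X_n=(U_n,V_n^{(1)},\dots,V_n^{(K)})$ is a Markov chain, and $\mathbb E_n$ denotes expectation given its history. A function $\mathcal E\ge0$ is a *Lyapunov function* if

$$
\mathbb E_{n-1}\mathcal E(X_n)\le\gamma\mathcal E(X_{n-1})+c
$$

for some $\gamma<1$. In that case $\sup_n\mathbb E\mathcal E(X_n)<\infty$. It is *strong* if its sublevel sets are bounded.

We often combine two such estimates. If $\mathcal E_2$ is a Lyapunov function and, for some $\gamma<1$,

$$
\mathbb E_{n-1}\mathcal E_1(X_n)\le\gamma\mathcal E_1(X_{n-1})+c\big(1+\mathcal E_2(X_{n-1})\big), \tag{2.3}
$$

then $\mathcal E_1+M\mathcal E_2$ is a Lyapunov function for large $M$.

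The chain is *geometrically ergodic* if there are a probability measure $\pi$ and $\gamma<1$ such that $\|\mathbb P_x(X_n\in\cdot)-\pi\|_{TV}\le c(x)\gamma^n$ for all $x$ and $n$.

As in [1], the system noise is *nondegenerate* if, for every $M$, the laws of $\zeta_1$ given $U_0=u$, $|u|\le M$, dominate a common positive multiple of Lebesgue measure on the ball of radius $M$.

## 3. Bounding the kinetic energy

**Theorem 3.1.** *Fix $H$, $\rho\in(0,1)$, $K\ge2$ and the filter. Consider all filtering problems with observation matrix $H$ that satisfy (1.1) for some $D$. The following are equivalent.*

1. *$\rho\Lambda_H<1$.*
2. *For every such problem and every initial state, $\sup_n\mathbb E|X_n|^2<\infty$.*
3. *For every such problem with nondegenerate system noise, $X_n$ is geometrically ergodic.*

Theorems 3.3 and 6.1 show that the first statement implies the other two. Theorem 4.2 gives both converses.

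The sufficiency rests on a version of the Kantorovich inequality.

**Lemma 3.2.** *If $q=d$, then $\|(I+CH^TH)^{-1}\|\le\Lambda_H$ for every $C\succeq0$.*

*Proof.* Let $B=H^TH$ have extreme eigenvalues $a\le b$, so that $\Lambda_H=(a+b)/(2\sqrt{ab})$. If $u=v+CBv$, then $\langle Bv,v\rangle\le\langle Bv,u\rangle$. Since $(B-aI)(bI-B)\succeq0$,

$$
2\sqrt{ab}\,|Bv||v|\le|Bv|^2+ab|v|^2\le(a+b)\langle Bv,v\rangle\le(a+b)|Bv||u|.\qquad\square
$$

**Theorem 3.3.** *If (1.1) and (1.2) hold, then $\sum_k|V^{(k)}|^2+M|U|^2$ is a strong Lyapunov function for large $M$.*

*Proof.* Lemma 3.2 gives $\|I-GH\|\le\Lambda_H$. Since $0\preceq HG\preceq I$, we also have $\|G\|\le\|H^{-1}\|$. For EnKF, it follows that

$$
|V_n^{(k)}|\le\Lambda_H|\widehat V_n^{(k)}|+c|Z_n+\xi_n^{(k)}|.
$$

For ESRF, $|m_n|\le\Lambda_H|\widehat m_n|+c|Z_n|$, and (2.2) with $G'=H^{-1}$ gives $\operatorname{tr}C_n\le c$.

Choose $\epsilon>0$ with $(1+\epsilon)\Lambda_H^2\rho^2<1$. In both cases, Young's inequality, the bound $K|\widehat m|^2\le\sum_k|\widehat V^{(k)}|^2$ and (1.1) give

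$$
\mathbb E_{n-1}\sum_k|V_n^{(k)}|^2\le(1+\epsilon)\Lambda_H^2\rho^2\sum_k|V_{n-1}^{(k)}|^2+c(1+|U_{n-1}|^2).
$$

Now apply (2.3). $\square$

The proof uses only positivity of $\widehat C$, so it also covers the inflation schemes of [1]. The full rank case of the observable energy theorem is recovered in the coordinates $Hu$, where $\Lambda_H=1$.

## 4. Necessity of the criterion

Both constructions below use a direction $f$ along which the analysis step moves a short vector $e$ to a longer vector $g$. The idea of producing growth by confining the spread to a poorly chosen direction comes from [2].

**Lemma 4.1.** *If $\rho\Lambda_H\ge1$, there are vectors $e,f,g$ and a number $\alpha$ such that*

$$
|g|=|Hf|=1,\qquad\langle Hf,Hg\rangle=0,\qquad e=g+\alpha f,\qquad0<|e|\le\rho.
$$

*If $\rho\Lambda_H>1$, we can take $|e|<\rho$.*

*Proof.* If $q<d$, take a unit vector $g\in\ker H$ and any $e\notin\ker H$ with $|e|<\rho$.

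If $q=d$, let $x,y$ be unit eigenvectors of $B=H^TH$ for its extreme eigenvalues $a<b$. Put $g=(\sqrt b\,x+\sqrt a\,y)/\sqrt{a+b}$, and let $e$ be the orthogonal projection of $g$ onto $Bg$. Then $|e|=\langle Bg,g\rangle/|Bg|=1/\Lambda_H$.

In both cases $\langle H(e-g),Hg\rangle=0$. Take $f=(e-g)/|H(e-g)|$. $\square$

Note that $f$ and $g$ are linearly independent.

### 4.1. One model for all ensemble sizes

**Theorem 4.2.** *Let $\rho\Lambda_H\ge1$.*

1. *There is a filtering problem satisfying (1.1), with nondegenerate system noise, such that for every $K\ge2$ and every filter, $X_n$ is not geometrically ergodic and $\sup_n\mathbb E|X_n|^2=\infty$ from every initial state.*
2. *If $\rho\Lambda_H>1$, there is such a problem with Gaussian observation noise for which $|X_n|\to\infty$ almost surely.*

*Proof.* For part 1, put $\mu=1$ and let $\xi_n$ have the rotation invariant Student law with $2.1$ degrees of freedom, scaled to have covariance $I_q$. For part 2, put $\mu=\rho/|e|>1$ and take Gaussian $\xi_n$. Let $p(R)$ be the probability that the first coordinate of $\xi_1$ has modulus at least $R$.

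*Step 1: the model.* Let $\phi(a)=\mu(a-a^{2/3})$. Let $\mathcal A$ be the smallest subset of $[2,\infty)$ that contains $2,4,8,\dots$ and contains $\phi(a)$ whenever $a\in\mathcal A$ and $\phi(a)\ge2$. This set is countable. Define the disjoint segments

$$
I_a=\{ag+tf:|t|\le\sqrt a\},\qquad a\in\mathcal A.
$$

From the state $u$, with probability $\exp(-|u|)$ the next state is drawn from $\mathcal N(0,I_d)$. Otherwise it is

$$
be+b^{2/3}\eta f,\qquad\eta\sim\mathcal N(0,1). \tag{4.1}
$$

Here $b=\phi(a)$ if $u\in I_a$. If $u$ lies in no segment, $b$ is chosen uniformly among the three integer powers of two in $(|u|/16,|u|/2]$.

The second moment of (4.1) is $b^2|e|^2+b^{4/3}|f|^2$. Off the segments, this is at most $\rho^2|u|^2/4+c|u|^{4/3}$. On $I_a$ it is at most $\rho^2(a^2-2a^{5/3})+ca^{4/3}$, whereas $|u|^2\ge a^2-2|f|a^{3/2}$. Hence (1.1) holds. The Gaussian option makes the noise nondegenerate.

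*Step 2: one cycle.* Suppose that all members use (4.1) with the same large $b\in\mathcal A$. Then

$$
\widehat V^{(k)}=bg+\widehat t_kf,\qquad\widehat t_k=\alpha b+b^{2/3}\eta_k.
$$

Let $s$ be the sample variance of the $\widehat t_k$. The gain is $G=\frac{s}{1+s}f(Hf)^T$, so $V^{(k)}=bg+t_kf$. For EnKF,

$$
t_k=\frac{\widehat t_k+s\langle Hf,Z+\xi^{(k)}\rangle}{1+s}.
$$

For ESRF, the same formula without $\xi^{(k)}$ holds for the means, and each $t_k$ is within $\sqrt N$ of the mean.

Outside an event of probability $cb^{-1/6}$, we have $s\ge b$ and $\max_k|\eta_k|\le b^{1/3}$. If, in addition, the observation and its perturbed copies have norm at most $b^{1/4}$, then $|t_k|\le c+b^{1/4}\le\sqrt b$. All members then lie in $I_b$ and have norm at least $b/2$. Except with probability $K\exp(-b/2)$, they all use (4.1) with the value $\phi(b)$ in the next cycle.

*Step 3: starting the cycle.* Let $|X_0|\le M$ and let $R$ be large. With probability at least $\exp(-(K+1)M)$, the signal and all members take the Gaussian option. Given this event,

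$$
V_1^{(k)}=Y^{(k)}+G_1\xi_1,
$$

where $(U_1,G_1,Y^{(1)},\dots,Y^{(K)})$ is independent of $\xi_1$ and has a law not depending on $X_0$.

Choose $\ell$ with $\langle\ell,g\rangle=1$ and $\langle\ell,f\rangle=0$. Since $H\widehat C\ell$ is a nonzero polynomial in the forecast, $G_1^T\ell\ne0$ almost surely. So for some $c_0$, with probability at least $1/2$, the quantities $|U_1|$, $|Y^{(k)}|$ and $|G_1^T\ell|^{-1}$ are all at most $c_0$.

Condition on these variables. By rotation invariance, $y=|G_1\xi_1|$ is at least $8R$ with probability at least $p(c_1R)$, where $c_1=8c_0|\ell|$. All members then have norms in $[y/2,2y]$. Almost surely none lies in a segment, because $\langle\ell,V_1^{(k)}\rangle$ has a density and $\mathcal A$ is countable. Hence, with probability at least $4^{-K}$, at time $2$ they all use (4.1) with the power of two $b\in(y/8,y/4]$. This $b$ exceeds $R$.

*Step 4: continuing the cycle.* In part 1, put $T=\lfloor R^{1/7}\rfloor$ and $\lambda=1$. In part 2, put $T=\infty$ and $\lambda=(1+\mu)/2$. For large $R$, the iterates $b_i=\phi^i(b)$ satisfy $b_i\ge\lambda^iR/2$ for $i<T$.

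Since $|U_1|\le c_0$, all later observations have uniformly bounded conditional second moments. By Chebyshev's inequality and Step 2, the probability that one of the next $T$ cycles fails is at most

$$
c\sum_{i<T}b_i^{-1/6}\le\tfrac12
$$

for large $R$. Consequently there is $c_M>0$ such that, for all $|x|\le M$ and all large $R$,

$$
\mathbb P_x\big(|V_n^{(1)}|\ge\lambda^{n-2}R/4\ \text{ for all }1\le n\le T\big)\ge c_M\,p(c_1R). \tag{4.2}
$$

*Step 5: conclusions.* In part 2, (4.2) bounds the probability of escape to infinity from below, uniformly on each ball. By Lévy's zero–one law, each ball is almost surely visited only finitely often.

In part 1, take $R=T^7$ and note that $p(c_1R)\ge cR^{-2.1}$. Suppose that $\sup_n\mathbb E|X_n|^2<\infty$, and choose $M$ with $\mathbb P(|X_j|\le M)\ge1/2$ for all $j$. For large $T$, the events

$$
\{|X_j|\le M,\ |V_n^{(1)}|\ge R/4\text{ for }j<n\le T\},\qquad0\le j<T,
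$$

are disjoint. So (4.2) gives $\mathbb E|X_T|^2\ge cTR^{-2.1}R^2=cT^{0.3}$, a contradiction.

Finally, for a geometrically ergodic chain, the return time to any set of positive invariant measure has an exponential moment from $\pi$-almost every starting point [15, Theorems 15.0.1 and 15.2.6]. By (4.2), from every point of any ball, the return time to that ball exceeds $T$ with probability at least $cT^{-14.7}$. So the chain is not geometrically ergodic. $\square$

### 4.2. Divergence for linear Gaussian models

Del Moral and Tugaut [7] observed, in continuous time, that covariance fluctuations can destabilize a linear observer. The next theorem shows that the ensemble filter itself can diverge for a contracting linear signal.

**Theorem 4.3.** *Suppose that $\rho\Lambda_H>1$, and that $q<d$ or $K\le d$. There are matrices $A$ and $Q\succ0$, with $\|A\|\le\rho$, such that for*

$$
U_n=AU_{n-1}+\zeta_n,\qquad\zeta_n\sim\mathcal N(0,Q),\qquad\xi_n\sim\mathcal N(0,I_q),
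$$

*every filter with $K$ members satisfies $\liminf_n n^{-1}\log|m_n|>0$ almost surely, from every initial state.*

*Proof.* Put $r=\min(q,N)$, so that $r<d$. Take $e,f,g$ as constructed in Lemma 4.1. Choose a $d\times r$ matrix $F$ with first column $f$, such that the columns of $HF$ are orthonormal and orthogonal to $Hg$. This is possible because $Hg=0$ when $q<d$, and $r\le q-1$ otherwise. Set

$$
G_*=F(HF)^T,\qquad P=I-G_*H.
$$

Then $PF=0$ and $Pe=g$. Fix $\mu>1$ with $\mu|e|\le\rho$ and $\gamma:=\mu(1-\frac1{2N})^{1/2}<1$. We take

$$
A=\mu eg^T,\qquad Q=I+L^2FF^T,
$$

with $L$ large. Constants in Steps 1 and 2 do not depend on $L$.

Write $s_n=S_n^Tg$ and $x_n=|s_n|$. With independent standard matrices $W_0$ and $W$, the forecast spread is

$$
\widehat S_n=\mu es_{n-1}^T+LFW_0+W. \tag{4.3}
$$

Let $\bar\zeta_n$ be the mean of the members' system noises. By (2.1), $y_n=g^Tm_n$ obeys

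$$
y_n=a_ny_{n-1}+b_n, \tag{4.4}
$$

where $a_n=\mu g^T(I-G_nH)e$ and $b_n=g^T(I-G_nH)\bar\zeta_n+g^TG_n\widetilde Z_n$.

*Step 1: sampling error keeps the spread bounded.* By (2.2), for every $k\in\mathbb R^q$,

$$
g^TC_n^ag\le|\widehat S_n^T(g-H^Tk)|^2+|k|^2.
$$

Let $v=\widehat S_n^TH^THf$, and choose

$$
k=G_*^Tg+\lambda Hf,\qquad\lambda=\frac{\mu\langle s_{n-1},v\rangle}{1+|v|^2}.
$$

Then $\widehat S_n^T(g-H^Tk)=\mu s_{n-1}-\lambda v+W^TP^Tg$. The triangle inequality in $\mathbb R^N\times\mathbb R^q$ gives

$$
(g^TC_n^ag)^{1/2}\le\mu x_{n-1}\Big(1-\frac{v_1^2}{1+|v|^2}\Big)^{1/2}+|W^TP^Tg|+|G_*^Tg|,
$$

where $v_1$ is the component of $v$ along $s_{n-1}$ (along any direction if $s_{n-1}=0$).

Given the past, $v$ is an isotropic Gaussian vector with mean $\mu\alpha s_{n-1}$ and variance at least $L^2/N$ in each coordinate. The ratio $v_1^2/(1+|v|^2)$ increases with $|v_1|$, and $|v_1|$ is stochastically smallest when the mean is zero. In that case the expected ratio tends to $1/N$ as $L\to\infty$. So for large $L$, the expected ratio is at least $1/(2N)$ for every $s_{n-1}$.

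By (2.1) and Minkowski's inequality,

$$
(\mathbb E_{n-1}x_n^2)^{1/2}\le\gamma x_{n-1}+c.
$$

Thus $\sup_n\mathbb Ex_n^2<\infty$. The strong law for martingale differences with bounded second moments now gives

$$
\limsup_n\frac1n\sum_{j<n}x_j\le\frac c{1-\gamma}\quad\text{a.s.} \tag{4.5}
$$

*Step 2: the multipliers expand.* Let $L\to\infty$ along any sequence of states with $x_{n-1}\le\sqrt L$. By (4.3), $\widehat S_n/L\to FW_0$. The $q\times N$ matrix $HFW_0$ almost surely has full rank $r$. At a matrix $Y_0$ of full rank,

$$
Y^T(\delta I+YY^T)^{-1}=(\delta I+Y^TY)^{-1}Y^T
$$

converges to the pseudoinverse $Y_0^\dagger$ as $(Y,\delta)\to(Y_0,0)$. Therefore $G_n\to FW_0(HFW_0)^\dagger=G_*$, and $a_n\to\mu$ in probability.

By Cramer's rule, $a_n=p(\widehat S_n)/\Delta(\widehat S_n)$, where $\Delta(S)=\det(I+SS^TH^TH)$ and $p$ are fixed polynomials of degree at most $2d$. The limit just found shows that $p\ne0$. By Lemma A.1, the conditional variance of $\log|a_n|$ is bounded, uniformly in $L$ and in the state. Convergence in probability with bounded variances implies convergence of the means. Hence

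$$
\mathbb E_{n-1}\log|a_n|\to\log\mu\quad\text{uniformly on }\{x_{n-1}\le\sqrt L\}.
$$

For the other states, regard $p(\widehat S_n)$ as a polynomial in $W$. Its part of top degree is that of $p$, whatever the shift in (4.3). By equivalence of norms on polynomials of bounded degree, its conditional $L^2$ norm is bounded below. That of $\Delta(\widehat S_n)$ is at most $c(x_{n-1}+L)^{2d}$. So Lemma A.1 gives

$$
\mathbb E_{n-1}\log|a_n|\ge-c\log(x_{n-1}+L).
$$

Since $\sup_{x\ge\sqrt L}x^{-1}\log(x+L)\to0$, there are numbers $\delta_L\to0$ such that, for all states,

$$
\mathbb E_{n-1}\log|a_n|\ge\log\mu-\delta_L(1+x_{n-1}).
$$

Put $\Pi_n=a_1\cdots a_n$. By (4.5) and the martingale strong law, we can fix $L$ so large that $\liminf_n n^{-1}\log|\Pi_n|>0$ almost surely.

*Step 3: there is no cancellation.* By (2.1) and (2.2), $\mathbb E|G_n^Tg|^2\le\mathbb Ex_n^2$. Hence $\sup_n\mathbb E|b_n|<\infty$, and almost surely $|b_n|\le n^2$ eventually. By (4.4),

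$$
\frac{y_n}{\Pi_n}\longrightarrow y_0+\sum_{j\ge1}\frac{b_j}{\Pi_j}\quad\text{a.s.}
$$

The spreads and gains do not depend on $\bar\zeta_1$. This nondegenerate Gaussian vector enters the limit only through $b_1$, with the nonzero coefficient $a_1^{-1}g^T(I-G_1H)$. Conditioning on all other noise variables shows that the limit is almost surely nonzero. $\square$

## 5. Observations of arbitrary rank

### 5.1. Large ensembles

The model in Theorem 4.3 depends on $K$. If a model that is linear at infinity is fixed first, a large enough ensemble restores stability.

**Assumption 5.1** (Linearity at infinity). The observation noise is Gaussian. There are a matrix $A$ of spectral radius less than one, a matrix $Q\succ0$ and a constant $D$ such that the transition from $u$ can be realized as

$$
Au+\zeta+r,\qquad\zeta\sim\mathcal N(0,Q),\qquad|r|\le D.
$$

The random remainder $r$ may depend on $u$ and $\zeta$, and $\mathbb E|r|\to0$ as $|u|\to\infty$.

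**Theorem 5.2.** *Under Assumption 5.1, there is $K_0$, depending only on $A,Q,H$, such that every filter with $K\ge K_0$ has a strong Lyapunov function and satisfies $\sup_n\mathbb E|X_n|^2<\infty$. If the system noise is nondegenerate, $X_n$ is geometrically ergodic.*

The form $m^TC^{-1}m$ is the classical Lyapunov function of the Kalman filter [16], and was used for ensembles in [6]. Its contraction deteriorates when $C$ is large, which is exactly when $\operatorname{tr}C$ contracts. We therefore multiply the two.

*Proof.* After a linear change of coordinates, $\|A\|\le\rho<1$. Choose $\epsilon\in(0,1)$ with $2\epsilon AA^T\preceq Q$. For $B\succ0$, write $|x|_B^2=x^TB^{-1}x$. We use repeatedly that $|Ya|_B\le|a|$ whenever $YY^T\preceq B$. Define

$$
t=\operatorname{tr}C,\qquad J=|m|^2_{C+\epsilon I},\qquad\mathcal W=(L+t)J.
$$

Primes denote values after one cycle, and $\|\cdot\|_p$ is the $L^p$ norm given the current state.

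*Step 1: the choice of $L$.* We can fix $L\ge1$ such that

$$
\theta:=\sup_{t\ge0}\ \frac{t+\epsilon}{t+2\epsilon}\cdot\frac{L+\rho^2t+\operatorname{tr}Q}{L+t}<1.
$$

Indeed, put $t_0=2\operatorname{tr}Q/(1-\rho^2)$. On $[0,t_0]$ the first factor is bounded away from one, and the second is at most $1+\operatorname{tr}Q/L$. This determines $L$. On $[t_0,\infty)$ the second factor is bounded away from one. Letting $t\to\infty$ also shows that $\theta\ge\rho^2$.

*Step 2: sampling errors.* Let $\zeta^{(k)}$ and $r^{(k)}$ be the members' noises and remainders, with means $\bar\zeta$ and $\bar r$. Put $\omega=\max_k|r^{(k)}|$. Then

$$
\widehat S=S^\circ+E,\qquad S^\circ=AS+Q^{1/2}W,\qquad\|E\|_F\le\sqrt2\,\omega,
$$

with $W$ standard. For EnKF, $S'=(I-GH)\widehat S+G\Xi$, where $\Xi$ is standard and independent of the forecast.

Put $\Sigma=ACA^T+Q$. For $N\ge2d$, Lemma A.2 gives

$$
\tau_1^{-1}\Sigma\preceq S^\circ S^{\circ T}\preceq\tau_1\Sigma,\qquad\tau_2^{-1}C^a\preceq C'\preceq\tau_2C^a,
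$$

with $\tau_2=1$ for ESRF. The law of $\tau=\tau_1\tau_2$ does not depend on the state, and $\|\tau\|_4\to1$ as $K\to\infty$. Choose $K_0$ so that

$$
\|\tau\|_4\sqrt\theta<1\quad\text{for all }K\ge K_0. \tag{5.1}
$$

Fix such a $K$. Since $C^a\preceq\widehat C$,

$$
\sqrt{t'}\le\sqrt\tau\,\Big(\sqrt{\rho^2t+\operatorname{tr}Q}+\sqrt2\,\omega\Big). \tag{5.2}
$$

By (5.1), $\|\sqrt\tau\|_4\,\rho<1$, so $t^2$ is a Lyapunov function. So is $|U|^4$.

*Step 3: the mean.* Let $a$ be the shortest vector with $S^\circ a=Am$. Since $\Sigma\succeq A(C+2\epsilon I)A^T$,

$$
|a|^2\le\tau_1|Am|_\Sigma^2\le\tau_1|m|^2_{C+2\epsilon I}\le\tau_1\frac{t+\epsilon}{t+2\epsilon}J.
$$

We have $\widehat m=\widehat Sa+b$, where $b=\bar\zeta+\bar r-Ea$. Therefore

$$
m'=(I-GH)\widehat Sa+G(\widetilde Z-Hb)+b.
$$

Estimate the three terms in the norm $|\cdot|_{C^a+\epsilon I}$, using the equality in (2.2). This gives

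$$
\sqrt{J'}\le\sqrt{\tau_2}\,\big(|a|+|\widetilde Z-Hb|+\epsilon^{-1/2}|b|\big)
\le\sqrt{\tau_2}\,\big((1+c\omega)|a|+c(1+|\bar\zeta|+|\widetilde Z|)\big).
$$

Combining this with (5.2) and Step 1, we obtain

$$
\sqrt{\mathcal W'}\le\tau(1+c\omega)^2\sqrt{\theta\mathcal W}+c\tau(1+|\bar\zeta|+|\widetilde Z|)\sqrt{1+t}. \tag{5.3}
$$

*Step 4: the nonlinearity.* Every member satisfies $(V^{(k)}-m)(V^{(k)}-m)^T\preceq NC$. Hence

$$
\sqrt J\le\sqrt N+\epsilon^{-1/2}\min_k|V^{(k)}|.
$$

So when $J$ is large, all members are far from the origin. By Assumption 5.1, $\|(1+c\omega)^2\|_4\to1$ uniformly as $J\to\infty$.

By (5.1) and Hölder's inequality, there are $\gamma<1$ and $J_0$ such that the first term of (5.3) has $L^2$ norm at most $\gamma\sqrt{\mathcal W}$ when $J\ge J_0$. When $J<J_0$, that norm is at most $c\sqrt{1+t}$. Thus for all states

$$
\|\sqrt{\mathcal W'}\|_2\le\gamma\sqrt{\mathcal W}+c(1+|U|)\sqrt{1+t}.
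$$

Squaring gives $\mathbb E\mathcal W'\le\gamma\mathcal W+c(1+t^2+|U|^4)$. By (2.3), $\mathcal W+M(t^2+|U|^4)$ is a Lyapunov function. It controls $|X|^2$, because $|m|^2\le\mathcal W$. Ergodicity follows from Theorem 6.1. $\square$

**Example 5.3.** Let $U_n=u_{nh}$, where

$$
du=(-\mathcal Du+B(u)+F)\,dt+\Sigma\,dW.
$$

Suppose that the eigenvalues of $\mathcal D$ have positive real parts, $\Sigma$ is invertible, and $B$ is smooth with compact support. A translation removes $F$. The remainder

$$
r=\int_0^h\exp(-\mathcal D(h-s))B(u_s)\,ds
$$

is bounded. It vanishes unless the linear solution reaches the support of $B$ by time $h$, and this has probability tending to zero as $|u_0|\to\infty$.

So Theorem 5.2 applies, for every $H$, to the stochastic Lorenz and truncated Navier–Stokes models with the quadratic term cut off outside a ball. (Lorenz 63 is first given its usual shift in $z$.) The size $K_0$ does not depend on the radius of the ball.

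### 5.2. Arbitrary ensemble size

The *observable energy criterion* of [1] says that $|Hu|^2$ is a Lyapunov function for the signal. Under it, [1, Theorems 3.2 and 3.3] show that

$$
\mathcal E_H=\sum_k|HV^{(k)}|^2+M|HU|^2
$$

is a Lyapunov function for a suitable $M$. To control the other directions we add a contraction condition, similar to the squeezing property used in [5].

**Theorem 5.4.** *Assume (1.1), the observable energy criterion, and that for some $\rho_1<1$ and all $u,v$,*

$$
|\Psi(u)-\Psi(v)|\le\rho_1|u-v|+D(1+|Hu|+|Hv|),\qquad\operatorname{tr}R(u)\le D(1+|Hu|^2). \tag{5.4}
$$

*Then every filter with $K\ge2$ has a strong Lyapunov function, and $\sup_n\mathbb E(|m_n|+\operatorname{tr}C_n)<\infty$. If the system noise is nondegenerate, $X_n$ is geometrically ergodic.*

*Proof.* We use primes as above and condition on the current state. Write

$$
t=\operatorname{tr}C=\frac1{2KN}\sum_{k,l}|V^{(k)}-V^{(l)}|^2.
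$$

By (2.1), (5.4) and Young's inequality, there is $\gamma<1$ with

$$
\mathbb Et'\le\mathbb E\operatorname{tr}\widehat C\le\gamma t+c(1+\mathcal E_H).
$$

Since $\|G\|^2\le\operatorname{tr}\widehat C$,

$$
|m'|\le|\widehat m|+\operatorname{tr}\widehat C+|\widetilde Z-H\widehat m|^2.
$$

By (1.1), $\mathbb E|\widehat m|\le\rho K^{-1}\sum_k|V^{(k)}|+c\le\rho|m|+\sqrt t+c$. The observable energy criterion bounds the expectation of the last term by $c(1+\mathcal E_H)$. Hence

$$
\mathbb E|m'|\le\rho|m|+c(1+t+\mathcal E_H).
$$

Two applications of (2.3) show that $|m|+M_1t+M_2\mathcal E_H+|U|^2$ is a strong Lyapunov function. Ergodicity follows from Theorem 6.1. $\square$

**Example 5.5.** Consider Lorenz 63, with drift $(\sigma(y-x),\,x(r-z)-y,\,xy-bz)$, nonsingular additive noise and $Hu=(y,z)$. As in [1, Example 4.4], the function $\mathcal E=y^2+(z-r)^2$ satisfies $\mathcal L\mathcal E\le-\min(2,b)\mathcal E+c$, where $\mathcal L$ is the generator. This gives the observable energy criterion and

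$$
\sup_{s\le h}\mathbb E|Hu_s|^2\le c(1+|Hu_0|^2).
$$

Solving the linear equation for $x$, we see that $u_h-(\exp(-\sigma h)x_0,0,0)$ has second moment at most $c(1+|Hu_0|^2)$. After rescaling $x$ by a small constant, both (5.4) and (1.1) follow. So every filter with $K\ge2$ is geometrically ergodic, with no cutoff.

For Lorenz 96 with a cutoff, $u_h-\exp(-h)u_0$ is bounded in $L^2$. Theorem 5.4 then applies for every $H$ and every $K\ge2$.

### 5.3. The observable energy criterion alone is not enough

Consider the vorticity equation on the torus, truncated to $0<|k|^2\le2$ as in [1, Example 2.5]:

$$
dv=(\nu\Delta v-\mathbf P\{\psi,v\})\,dt+\sigma\cos(x_1+x_2)\,dW,\qquad\Delta\psi=v.
$$

Here $\mathbf P$ is the Galerkin projection and $\{\psi,v\}=\partial_1\psi\,\partial_2v-\partial_2\psi\,\partial_1v$. We observe the coefficient $z$ of $\cos(x_1+x_2)$ at intervals $h$.

Split $v=v_1+v_2$ according to $|k|^2=1,2$. Then $\psi=-v+v_2/2$, so $\{\psi,v\}=\frac12\{v_2,v_1\}$. This contains only wave numbers with $k_1+k_2$ odd. Hence $z$ is an Ornstein–Uhlenbeck process, and the observable energy criterion holds. So does (1.1), because the nonlinearity conserves $|v|^2$.

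**Theorem 5.6.** *Fix $h>0$, $K\ge2$ and the filter. For all sufficiently small $\nu>0$ and sufficiently large $\sigma$, there are initial states with*

$$
\mathbb E\sum_k|V_n^{(k)}|^2\ge c\,(1+K^{-2})^n\quad\text{for all }n.
$$

*Proof.* The space of fields $w_1\cos x_1+w_2\cos x_2+z\cos(x_1+x_2)$ is invariant under the model and the filter. With $w=w_1+iw_2$, the equations on it are

$$
dz=-2\nu z\,dt+\sigma\,dW,\qquad\dot w=(iz/4-\nu)w.
$$

Let $\mathcal W=\sum_k|w^{(k)}|^2$. Let $\mathcal G$ be the set of states with signal and members in this space and $\sum_k|z^{(k)}-z|^2\le\sigma$. By iteration, it suffices to prove

$$
\mathbb E_x\big[\mathcal W(X_1)\mathbf 1_{\mathcal G}(X_1)\big]\ge(1+K^{-2})\mathcal W(x),\qquad x\in\mathcal G. \tag{5.5}
$$

Both sides scale quadratically in the $w^{(k)}$, so we may assume $\mathcal W(x)=1$. If the claim fails, it fails along a sequence with $\nu\to0$, $\sigma\to\infty$ and convergent $w^{(k)}$. We compute the limit in law along this sequence.

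The noise contributions to the $z$ coordinates of the signal and the members, divided by $\sigma\sqrt h$, converge to independent standard normals $\eta_0,\eta_1,\dots,\eta_K$. The initial differences $z^{(k)}-z$ are negligible on this scale.

Given the endpoint of $z^{(k)}$, the phase $\frac14\int_0^hz^{(k)}dt$ is Gaussian with variance tending to infinity. So in the limit $\widehat w^{(k)}=\exp(i\theta_k)w^{(k)}$, where the $\theta_k$ are independent, uniform, and independent of the $\eta_j$.

The forecast variance of $z$ has order $\sigma^2$. The posterior errors $z^{(k)}-z$ are therefore bounded in probability, and $\mathbb P_x(X_1\in\mathcal G)\to1$.

Let $\bar\eta$ and $\widehat m_w$ be the means of $\eta_k$ and $\widehat w^{(k)}$ over $1\le k\le K$. Put

$$
\tilde\eta_k=\eta_k-\bar\eta,\qquad\lambda=\sum_k\widehat w^{(k)}\frac{\tilde\eta_k}{|\tilde\eta|},\qquad s=\frac{\eta_0-\bar\eta}{|\tilde\eta|}.
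$$

The $w$ component of the gain, multiplied by $\sigma\sqrt h$, tends to $\lambda/|\tilde\eta|$. In particular, observation noise has no effect on $w$ in the limit. By (2.1) and (2.2), the posterior mean of $w$ tends to $\widehat m_w+s\lambda$, and the sum of squared deviations is reduced by $|\lambda|^2$. So $\mathcal W(X_1)$ converges in law to the nonnegative variable

$$
1-|\lambda|^2+Ks^2|\lambda|^2+2Ks\operatorname{Re}(\bar\lambda\,\widehat m_w).
$$

The variable $s$ is symmetric and independent of $(\lambda,\widehat m_w)$, and $\mathbb E|\lambda|^2=1/K$. Moreover $\mathbb Es^2=\frac{K+1}{K(K-3)}$ for $K\ge4$, while $\mathbb Es^2=\infty$ for $K=2,3$.

Averaging first over the sign of $s$, we find that the limit has expectation $1+\frac4{K(K-3)}$ for $K\ge4$, and infinite expectation otherwise. By Fatou's lemma, (5.5) holds far enough along the sequence, a contradiction. $\square$

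## 6. Geometric ergodicity

We use Harris' theorem in the following form [14]. Suppose that a chain has a Lyapunov function $\mathcal E$, and that on each sublevel set its transition probabilities dominate a common nonzero measure. Then it has a unique invariant probability measure $\pi$, and for some $\gamma<1$,

$$
\|\mathbb P_x(X_n\in\cdot)-\pi\|_{TV}\le c\gamma^n(1+\mathcal E(x)).
$$

In [1] the common measure is a restriction of Lebesgue measure, which requires a nonsingular Jacobian for the analysis map. But the common measure need not have a density, so measurability of that map is enough.

**Theorem 6.1.** *Suppose that $X_n$ has a strong Lyapunov function. Suppose also that for each $M$ there are $\alpha>0$ and a probability measure $\nu$ with*

$$
\mathbb P(U_1\in\cdot\mid U_0=u)\ge\alpha\nu\quad\text{for all }|u|\le M. \tag{6.1}
$$

*Then $X_n$ is geometrically ergodic, for EnKF and for every ESRF. Condition (6.1) holds if $\Psi$ is locally bounded and the system noise is nondegenerate.*

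*Proof.* The state $X_1$ is a Borel function $\Gamma$ of $U_1$, the $K$ forecast members and $K+1$ independent observation noises. The function $\Gamma$ does not depend on $X_0$. Let $\lambda$ be the law of $\xi_1$. By conditional independence, for $|x|\le M$,

$$
\mathbb P_x(X_1\in\cdot)\ge\alpha^{K+1}\big(\nu^{\otimes(K+1)}\otimes\lambda^{\otimes(K+1)}\big)\circ\Gamma^{-1}.
$$

Harris' theorem applies. For the last claim, take $\nu$ uniform on the unit ball. $\square$

Since (1.1) makes $\Psi$ locally bounded, this completes the proof of Theorem 3.1.

## 7. Conclusion and discussion

An energy principle guarantees stability of ensemble Kalman filters exactly when $\rho\Lambda_H<1$. This threshold does not depend on the ensemble size or on the variant of the filter. Beyond it, stability depends on finer properties of the model, and Theorems 5.2 and 5.4 give two sufficient conditions that allow incomplete observations.

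Theorem 3.1 concerns the whole class of problems considered in [1]. At equality, our counterexample uses state dependent system noise and heavy tailed observation noise, and we have not decided the boundary case for narrower classes. Theorem 5.6 proves growth in mean square only. We also leave open the stability of Lorenz 96 with sparse observations and no cutoff.

## Appendix A. Two Gaussian estimates

**Lemma A.1.** *If $p$ is a nonzero polynomial of degree at most $k$ in independent Gaussian variables, then $\mathbb E(\log|p|-\log\|p\|_2)^2\le c_k$, where $c_k$ depends only on $k$.*

*Proof.* The Carbery–Wright inequality [13] states that $\mathbb P(|p|\le\epsilon\|p\|_2)\le ck\epsilon^{1/k}$, with $c$ absolute. Chebyshev's inequality gives $\mathbb P(|p|\ge\|p\|_2/\epsilon)\le\epsilon^2$. So both tails of $\log(|p|/\|p\|_2)$ decay exponentially. $\square$

**Lemma A.2.** *Let $r\le d$ and $N\ge2d$. Let $B\in\mathbb R^{d\times N}$ and $\Gamma\in\mathbb R^{d\times r}$ be deterministic, and let $W$ be a standard $r\times N$ matrix. There is a random $\tau\ge1$ such that*

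$$
\tau^{-1}(BB^T+\Gamma\Gamma^T)\preceq(B+\Gamma W)(B+\Gamma W)^T\preceq\tau(BB^T+\Gamma\Gamma^T).
$$

*Its law depends only on $d,r,N$, and $\tau\to1$ in every $L^p$, $p<\infty$, as $N\to\infty$.*

*Proof.* After a rotation on the right, $B=[B_0,0]$ and $W=[W_1,W_2]$, where $B_0$ and $W_1$ have $d$ columns. Then

$$
B+\Gamma W=[B_0,\Gamma]\begin{bmatrix}I&0\\W_1&I\end{bmatrix}\begin{bmatrix}I&0\\0&W_2\end{bmatrix}.
$$

The middle factor and its inverse have norm at most $1+\|W_1\|$. So we may take

$$
\tau=(1+\|W_1\|)^2\max\{1,\|W_2W_2^T\|,\|(W_2W_2^T)^{-1}\|\}.
$$

By the law of large numbers, $\tau\to1$ in probability. Each diagonal entry of $(W_2W_2^T)^{-1}$ has the law of $N/\chi^2_{N-d-r+1}$. Hence every moment of $\tau$ stays bounded as $N\to\infty$, which gives convergence in $L^p$. $\square$
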